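\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\Ha}{{\cal H}^{n-1}}
\newcommand{\bd}{\textnormal{bd}\,}

\begin{document}
\title{\bf Axial symmetry in a weighted Firey problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convex bodies whose support function $u>0$ satisfies
$$\det(u_{ij}+\delta_{ij}u)=G(u)\,\psi(|\nabla u|)\qquad\textnormal{on }\Sn,$$
where $\theta^{n+1}G(\theta)$ is strictly increasing. Saroglou proved that all solutions are bodies of revolution when $\psi$ is constant. We extend this to every non-decreasing $\psi$ for which $\psi^{1/(n+1)}$ is convex, and in fact under a weaker, local convexity condition. No assumption on the barycentre is made. For the isotropic $L^p$ Gaussian Minkowski problem with $p\geq -n$, we deduce that all solutions are bodies of revolution, that non-spherical ones occur precisely when $p<1$, and that they must cross the sphere of radius $\sqrt{1-p}$. For the isotropic $L^p$ dual Minkowski problem with $-n<p<1$ and $-1<q<n$, we show that $q-p=n-1$ is a sharp threshold for uniqueness among bodies with $\max u\leq\sqrt2\,\min u$.
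\end{abstract}

\section{Introduction}
This paper concerns the symmetry of solutions of the Monge-Amp\`ere type equation
\begin{equation}\label{eq-MA}
\det(u_{ij}+\delta_{ij}u)_{i,j=1}^{n-1}=G(u)\,\psi(|\nabla u|),\qquad\textnormal{on }\Sn,
\end{equation}
where $n\geq2$ and $G,\psi:(0,\infty)\to(0,\infty)$ are continuous. The unknown $u=h_K$ is the support function of a convex body $K\subseteq\Rn$, and $u_{ij}$ are its covariant derivatives on the sphere. The gradient $\nabla u$ is taken in $\Rn$, so $\nabla u(v)$ is the boundary point of $K$ with outer normal $v$. \emph{Throughout, convex bodies contain the origin $o$ in their interior.} We work with the weak form
\begin{equation}\label{eq-main}
dS_K=G(h_K)\,\psi(|\nabla h_K|)\,d\Ha,
\end{equation}
where $S_K$ is the surface area measure of $K$ and $\Ha$ is the Hausdorff measure. We write $b(K)$ for the barycentre of $K$ and set
$$m=m(K):=\min_{\Sn}h_K,\qquad M=M(K):=\max_{\Sn}h_K.$$
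A \emph{body of revolution} is a body invariant under all orthogonal maps that fix a given line through $o$ pointwise.

The case $\psi\equiv1$, $G(\theta)=\theta^{-1}$ is Firey's problem \cite{Fi}. For $\psi\equiv1$ and $G(\theta)=\theta^{p-1}$, Brendle, Choi and Daskalopoulos \cite{BCD} showed that the unit ball is the only solution when $-n<p<1$. Saroglou treated non-homogeneous $G$. His class ${\cal A}(n)$ consists of those $G$ for which $\theta^{n+1}G(\theta)$ is strictly increasing (see Section 2 for the equivalence with his definition).

\begin{oldtheorem}[Saroglou \cite{Sa}]\label{old-S}
If $\psi\equiv1$ and $G\in{\cal A}(n)$, every solution $K$ of \eqref{eq-main} is a body of revolution. If $b(K)=o$ or $G$ is monotone, then $K$ is a ball.
\end{oldtheorem}

Ivaki and Milman allowed a dependence on $|\nabla h_K|$, but had to fix the barycentre.

\begin{oldtheorem}[Ivaki, Milman \cite{IM}]\label{old-IM}
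Let $\Phi(h,r)>0$ be of class $C^1$, with non-negative partial derivatives, at least one of which is positive. A smooth, positively curved convex body with $b(K)=o$ that solves
\begin{equation}\label{eq-Phi}
dS_K=h_K^{-n-1}\,\Phi(h_K,|\nabla h_K|)\,d\Ha
\end{equation}
is a ball centered at $o$.
\end{oldtheorem}

Two instances of \eqref{eq-main} have been studied extensively. The first is the isotropic \emph{$L^p$ Gaussian Minkowski problem}
\begin{equation}\label{eq-gauss}
dS_K=c\,h_K^{p-1}e^{|\nabla h_K|^2/2}\,d\Ha,\qquad c>0.
\end{equation}
For $p\geq1$ its solutions are centered balls (Ivaki \cite{Iv}; see also Li and Wan \cite{LW2}). Ivaki asked whether the assumption $b(K)=o$ can be removed for $p<1$. Hu \cite{Hu} removed it when $-n<p<-1$ and $M(K)\leq1$.

The second is the isotropic \emph{$L^p$ dual Minkowski problem}
\begin{equation}\label{eq-dual}
dS_K=h_K^{p-1}|\nabla h_K|^{n-q}\,d\Ha.
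\end{equation}
In the plane it has been completely solved by Li and Wan \cite{LW1} and Tao \cite{Ta}. For $n\geq3$ and $(p,q)\in(-n,1)\times(-1,n)$ with $p<q$, the uniqueness results known to us without a barycentre assumption are those of Hu and Ivaki \cite{HI} ($p\leq-1$, $q\geq n-1$), those of B\"or\"oczky, Chen, Liu and Saroglou \cite{BCLS} ($|p|<1$, $q$ close to $n$), and their polar versions.

Our hypothesis on $\psi$ involves only the two radii $m$ and $M$:
\begin{equation}\label{eq-C}
s\mapsto\psi\big(\sqrt{m^2+s^2}\big)^{1/(n+1)}\quad\textnormal{is convex for }|s|\leq\sqrt{M^2-m^2}.\tag{C}
\end{equation}
It holds for \emph{every} $K$ if $\psi^{1/(n+1)}$ is convex and non-decreasing. For $\tau\in[0,1]$ we also set
$$G_\tau(\theta):=(1-\tau+\tau\theta^2)^{-(n+1)/2},\qquad\psi_\tau(r):=(1-\tau+\tau r^2)^{(n+1)/2}.$$

\begin{theorem}\label{thm-main}
Let $G\in{\cal A}(n)$, let $K$ solve \eqref{eq-main}, and assume \eqref{eq-C}. Then $K$ is a body of revolution, and $h_K(v)$ is a monotone function of the angle between $v$ and the axis. Moreover, the following hold.
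\begin{enumerate}[a)]
\item If $b(K)=o$, then $K$ is a ball centered at $o$.
\item Suppose that, for some $\tau\in[0,1]$, the functions $G/G_\tau$ and $\psi/\psi_\tau$ are both non-decreasing or both non-increasing on $[m,M]$. Then both are constant there. In particular, $K$ is a ball if $\tau=0$, and it is a ball centered at $o$ if one of the two functions is strictly monotone.
\end{enumerate}
\end{theorem}

Theorem \ref{old-S} is the case $\psi\equiv1$, $\tau=0$. For $0<\tau<1$, equation \eqref{eq-main} with $G=G_\tau$ and $\psi=\psi_\tau$ says that the central projection of $\bd K$ onto a hemisphere of a suitable radius has constant Gauss curvature. Thus (b) compares $K$ with geodesic balls in spherical geometry.

The Gaussian weight satisfies \eqref{eq-C} for all $K$, and we obtain a complete answer to Ivaki's question.

\begin{theorem}\label{thm-gauss}
Let $p\geq-n$.
\begin{enumerate}[i)]
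\item Every solution of \eqref{eq-gauss} is a body of revolution.
\item If a solution $K$ is not a ball centered at $o$, then $p<1$ and $m(K)<\sqrt{1-p}<M(K)$.
\item If $p<1$, there are smooth non-spherical solutions, for suitable values of $c$, arbitrarily close to the centered ball of radius $\sqrt{1-p}$.
\end{enumerate}
\end{theorem}

So the barycentre assumption cannot be dropped for any $p\in[-n,1)$. Part (ii) extends Hu's theorem to this whole range and replaces $M\leq1$ by the optimal bound $M\leq\sqrt{1-p}$. In \cite{Hu}, a planar uniqueness result for $0\leq p<1$ is attributed to Liu \cite{Li}; by (iii), such a result requires some restriction on $K$ or on $c$.

\begin{theorem}\label{thm-dual}
Let $-n<p<1$ and $-1<q<n$.
\begin{enumerate}[i)]
\item A solution of \eqref{eq-dual} is a body of revolution whenever
\begin{equation}\label{eq-pinch}
\Big(\frac Mm\Big)^2\leq1+\frac{n+1}{\min\{1-p,\,1+q\}},
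\end{equation}
and in particular whenever $M\leq\sqrt2\,m$.
\item If $q-p\geq n-1$, the unit ball is the only body of revolution that solves \eqref{eq-dual}. Hence it is also the only solution that satisfies \eqref{eq-pinch}.
\item For each $p$ there is $\delta>0$ such that, for all $q$ with $n-1-\delta<q-p<n-1$, equation \eqref{eq-dual} has a smooth non-spherical solution with $M<\sqrt2\,m$.
\end{enumerate}
\end{theorem}

One would like to prove axial symmetry for \eqref{eq-Phi} under the monotonicity assumption of Theorem \ref{old-IM} alone. We have not been able to prove or disprove this. In particular, we do not know whether \eqref{eq-C} can be weakened to monotonicity of $\psi$, or whether \eqref{eq-pinch} can be omitted when $n\geq3$.

The idea of Steiner-symmetrizing the polar body with respect to a bisecting hyperplane is taken from \cite{Sa}. It rests there on the convexity theorems of Campi and Gronchi \cite{CG} and Meyer and Reisner \cite{MR}, which Cordero-Erausquin, Fradelizi, Paouris and Pivovarov \cite{CFPP} extended to convex measures. In Sections 3 and 4 we show that the consequence we need survives under the weaker condition \eqref{eq-C}. Axial symmetry follows in Section 5. In Section 6, two identities of Kazdan--Warner type (compare \cite{CW}) along the meridian replace the gluing construction of \cite{Sa} and give the criteria (b). The uniqueness statements of Theorems \ref{thm-gauss} and \ref{thm-dual} are proved in Section 7, and the non-spherical solutions are constructed in Section 8.

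\section{Preliminaries}
Our general reference is \cite{Sc}. We write $B_2^n$ for the unit ball, $V$ for volume, $K^\circ$ for the polar body and $\rho_K=1/h_{K^\circ}$ for the radial function. Note that $m$ and $M$ are also the extreme values of $\rho_K$ on $\Sn$.

In \cite{Sa}, the class ${\cal A}(n)$ is defined by requiring that $\theta G+nH$ be strictly increasing, where $H'=G$. This agrees with our definition because, in the Riemann--Stieltjes sense,
$$d(\theta^{n+1}G)=\theta^n\,d(\theta G+nH).$$

We use two classical results.

\begin{oldtheorem}[Caffarelli \cite{Ca1,Ca2}]\label{old-Caf}
If $S_K$ has a density bounded between two positive constants, then $K$ is strictly convex and $\bd K$ is of class $C^1$.
\end{oldtheorem}

\begin{oldtheorem}[Borell \cite{Bo}; Brascamp, Lieb \cite{BL}]\label{old-BBL}
Let $U:[0,1]\times\Rn\to(0,\infty]$ be convex, and suppose that $I(t):=\int_{\Rn}U(t,\xi)^{-n-1}d\xi$ is positive and finite for every $t$. Then $1/I$ is convex.
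\end{oldtheorem}

Let $K$ solve \eqref{eq-Phi} for a continuous positive $\Phi$. Equation \eqref{eq-main} is the case
$$\Phi(h,r)=h^{n+1}G(h)\psi(r).$$
By Theorem \ref{old-Caf}, both $K$ and $K^\circ$ are strictly convex with $C^1$ boundary. The relation $\langle x,y\rangle=1$ therefore defines a homeomorphism between the points $x\in\bd K$ and $y\in\bd K^\circ$. Here $y$ is an outer normal of $K$ at $x$, and $x$ is an outer normal of $K^\circ$ at $y$. We put
$$r=|x|,\qquad h=1/|y|,\qquad u=x/|x|,\qquad v=y/|y|,$$
so that $h=h_K(v)$ and $r=|\nabla h_K(v)|=\rho_K(u)$. From now on $u$ denotes a unit vector. Under these identifications, the cone measures of $K$ and $K^\circ$ are
\begin{equation}\label{eq-cone}
d\lambda=h\,dS_K(v)=r^n\,d\Ha(u),\qquad d\lambda^\circ=r^{-1}d\Ha(y)=h^{-n}d\Ha(v).
\end{equation}
Thus \eqref{eq-Phi} is equivalent to
\begin{equation}\label{eq-lambda}
d\lambda=\Phi(h,r)\,d\lambda^\circ.
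\end{equation}
Exchanging the roles of $x$ and $y$ gives the following well-known duality.

\begin{lemma}\label{lem-dual}
If $K$ solves \eqref{eq-Phi}, then $K^\circ$ solves \eqref{eq-Phi} with $\Phi$ replaced by $1/\Phi(1/r,1/h)$.
\end{lemma}

\section{Some facts concerning condition (C)}
An even convex function is non-decreasing on the positive half-line. Hence \eqref{eq-C} forces $\psi$ to be non-decreasing on $[m,M]$.

\begin{lemma}\label{lem-power}
If $-1<q<n$, then $\psi(r)=r^{n-q}$ satisfies \eqref{eq-C} if and only if $(M/m)^2\leq1+\frac{n+1}{1+q}$.
\end{lemma}
\begin{proof}
Let $\beta=\frac{n-q}{n+1}$. The second derivative of $(m^2+s^2)^{\beta/2}$ has the sign of $m^2-(1-\beta)s^2$, and $1-\beta=\frac{1+q}{n+1}$.
\end{proof}

Condition \eqref{eq-C} does not make $\psi(|x|)^{1/(n+1)}$ convex. The next lemma shows that, along the boundary of any admissible body, it nevertheless behaves like a convex function. Let $m<M$ and
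$$A:=\{x\in\Rn:m\leq|x|\leq M\}.$$

\begin{lemma}\label{lem-ext}
Under \eqref{eq-C}, the function $\psi(|x|)^{1/(n+1)}$ is the uniform limit on $A$ of polynomials $\Psi$ that are positive on $A$ and have the following property. For each convex body $L$ with $mB_2^n\subseteq L\subseteq MB_2^n$, there are a convex function $\widetilde\Psi:\Rn\to[\min_A\Psi,\infty)$ and a constant $C$ such that
$$\widetilde\Psi\leq\max_A\Psi\ \textnormal{ on }L,\qquad|\widetilde\Psi(z)-\Psi(z)|\leq C\,\textnormal{dist}(z,\bd L)^2\ \textnormal{ for }z\in A.$$
\end{lemma}
\begin{proof}
The Bernstein polynomials of the function in \eqref{eq-C} are positive, even and convex on its interval of definition, and they converge to it uniformly. Write one of them as $Q(m^2+s^2)$, with $Q$ a polynomial. Then $Q'\geq0$ on $[m^2,M^2]$. For small $\varepsilon>0$ put
$$\Psi(x):=Q(|x|^2)+\varepsilon|x|^2.$$
It suffices to prove the stated property for this $\Psi$.

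Let $x,x'\in\bd L$, with $|x|^2=m^2+s^2$, $|x'|^2=m^2+s'^2$ and $s,s'\geq0$. We claim that
\begin{equation}\label{eq-angle}
\langle x,x'\rangle\leq m^2+ss'.
\end{equation}
By symmetry, assume $|x'|\leq|x|$. Let $v$ be an outer unit normal of $L$ at $x'$, and let $d=\langle x',v\rangle\in[m,|x'|]$. Since $\langle x,v\rangle\leq d$, the angle between $x$ and $x'$ is at least
$$\arccos\frac d{|x|}-\arccos\frac d{|x'|}.$$
This expression is non-negative and non-decreasing in $d$, so we may replace $d$ by $m$. Taking cosines gives \eqref{eq-angle}.

By \eqref{eq-angle} and the convexity of $Q(m^2+s^2)$ in $s$,
$$2Q'(|x|^2)\langle x,x'-x\rangle\leq2Q'(m^2+s^2)\,s(s'-s)\leq Q(|x'|^2)-Q(|x|^2).$$
Hence the affine functions $l_x(z):=\Psi(x)+\langle\nabla\Psi(x),z-x\rangle$ satisfy
\begin{equation}\label{eq-jet}
l_x(x')\leq\Psi(x')-\varepsilon|x-x'|^2,\qquad x,x'\in\bd L.
\end{equation}
Define
$$\widetilde\Psi:=\max\Big\{\min_A\Psi,\ \max_{x\in\bd L}l_x\Big\}.$$
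This function is convex and equals $\Psi$ on $\bd L$, so it is at most $\max_A\Psi$ on $L$.

Let $z\in A$, and let $x'\in\bd L$ be a nearest point to $z$, at distance $\eta$. Let $C_1$ bound the Hessian of $\Psi$ on $MB_2^n$. Then $|l_{x'}(z)-\Psi(z)|\leq C_1\eta^2$, which gives the lower bound for $\widetilde\Psi(z)$. For any $x\in\bd L$, \eqref{eq-jet} gives
$$l_x(z)\leq l_{x'}(z)-\varepsilon|x-x'|^2+C_1|x-x'|\,\eta\leq l_{x'}(z)+\frac{C_1^2}{4\varepsilon}\,\eta^2.$$
Since also $\min_A\Psi\leq\Psi(z)$, the upper bound follows.
\end{proof}

\section{Weighted polar volume along Steiner-symmetrization}
Fix a convex body $K$ with $m<M$ and a unit vector $e$. Put $x_e=\langle x,e\rangle$, $H^+=\{x_e>0\}$ and $S^+=\Sn\cap H^+$. Let $D$ be the orthogonal projection of $K^\circ$ onto $e^\perp$, and write
$$K^\circ=\{\overline y+se:\ \overline y\in D,\ -b(\overline y)\leq s\leq a(\overline y)\},$$
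where $a$ and $b$ are concave. For $t\in[0,1]$ define
$$c_t:=(1-t)a+tb,\qquad L_t:=\{\overline y+se:\ \overline y\in D,\ -c_{1-t}(\overline y)\leq s\leq c_t(\overline y)\},\qquad K_t:=L_t^\circ.$$
Then $K_0=K$, the body $K_1$ is the reflection of $K$ in $e^\perp$, and $L_{1/2}$ is the Steiner-symmetral of $K^\circ$. Each chord of $L_t$ parallel to $e$ is a convex combination of the corresponding chords of $L_0$ and $L_1$. Therefore
$$mB_2^n\subseteq K_t\subseteq MB_2^n.$$
For $x\in H^+$ we have
\begin{equation}\label{eq-gauge}
1/\rho_{K_t}(x)=h_{L_t}(x)=\max_{\overline y\in D}\big(\langle x,\overline y\rangle+x_ec_t(\overline y)\big).
\end{equation}
In particular, $\rho_{K_t}(u)$ is Lipschitz in $t$, uniformly in $u\in S^+$.

The next lemma and its proof are essentially those of \cite{CFPP}; for constant $\widetilde\Psi$ see \cite{CG,MR}.

\begin{lemma}\label{lem-convex}
If $\widetilde\Psi:\Rn\to(0,\infty)$ is convex and $\widetilde F(t):=\int_{K_t\cap H^+}\widetilde\Psi^{-n-1}dx$, then $1/\widetilde F$ is convex on $[0,1]$.
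\end{lemma}
\begin{proof}
Substitute $x=(z+e)/s$, where $z\in e^\perp$ and $s>0$. The Jacobian is $s^{-n-1}$, so
$$\widetilde F(t)=\iint_{\{s\geq h_{L_t}(z+e)\}}\Big[s\,\widetilde\Psi\Big(\frac{z+e}s\Big)\Big]^{-n-1}ds\,dz.$$
By \eqref{eq-gauge}, $h_{L_t}(z+e)$ is jointly convex in $(t,z)$. The expression in square brackets is jointly convex in $(z,s)$. Theorem \ref{old-BBL} now applies.
\end{proof}

Let $\mu$ be the measure with density $1/\psi(|x|)$ on the shell $A$, and put
\begin{equation}\label{eq-F}
F(t):=\mu(K_t\cap H^+)=\int_{S^+}\int_m^{\rho_{K_t}(u)}\frac{s^{n-1}}{\psi(s)}\,ds\,d\Ha(u).
\end{equation}

\begin{proposition}\label{prop-quasi}
Under \eqref{eq-C}, we have $F(t)\geq\min\{F(0),F(1)\}$ for all $t\in[0,1]$.
\end{proposition}
\begin{proof}
The assertion is stable under uniform limits. We may therefore replace the density of $\mu$ by $\Psi^{-n-1}$, with $\Psi$ as in Lemma \ref{lem-ext}. Set
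$$\gamma:=\tfrac12V(mB_2^n)\big(\max_A\Psi\big)^{-n-1},\qquad N:=3/\gamma.$$
We show that the continuous function $E:=e^{-NF}$ is convex, which implies the claim.

Fix $t_0\in(0,1)$. Let $\widetilde\Psi$ be the function given by Lemma \ref{lem-ext} for $L=K_{t_0}$, and let $\widetilde F$ be as in Lemma \ref{lem-convex}. Then $\widetilde F(t_0)\geq\gamma$. The function $z\mapsto e^{-N/z}$ is increasing and convex on $(0,N/2]$, and $1/\widetilde F(t_0)<N/2$. Since $1/\widetilde F$ is convex, $e^{-N\widetilde F}$ is convex near $t_0$.

The symmetric difference of $K_t\cap H^+$ and $K_{t_0}\cap H^+$ lies in $A$. It has volume $O(|t-t_0|)$, and its points are within distance $O(|t-t_0|)$ of $\bd K_{t_0}$. Lemma \ref{lem-ext} therefore gives
$$F(t)-F(t_0)=\widetilde F(t)-\widetilde F(t_0)+O(|t-t_0|^3).$$
Thus, near $t_0$, the function $E$ differs from a convex function by $O(|t-t_0|^3)$, and
$$\liminf_{\eta\to0}\frac{E(t_0+\eta)+E(t_0-\eta)-2E(t_0)}{\eta^2}\geq0.$$
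A continuous function with this property at every interior point is convex.
\end{proof}

\section{Axial symmetry of solutions}
\begin{proposition}\label{prop-axial}
Under the assumptions of Theorem \ref{thm-main}, $K$ is a body of revolution.
\end{proposition}
\begin{proof}
We may assume $m<M$. We first show that $K$ is symmetric with respect to every hyperplane $e^\perp$ that divides $K$ into two parts of equal $\mu$-measure.

For such $e$ we have $F(0)=F(1)$, so $F(t)\geq F(0)$ by Proposition \ref{prop-quasi}. Let $u\in S^+$, let $x=ru\in\bd K$, and let $y\in\bd K^\circ$ be the corresponding point. The outer normal $x$ of $K^\circ$ at $y$ has $x_e>0$, so $y=\overline y+a(\overline y)e$ for some $\overline y\in D$. Using this $\overline y$ in \eqref{eq-gauge} gives
$$\frac1{\rho_{K_t}(u)}\geq\frac1r\big(1-t\,x_e\,(a-b)(\overline y)\big).$$
We insert this in \eqref{eq-F} and use \eqref{eq-cone}. As $t\to0^+$,
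$$0\leq F(t)-F(0)\leq t\int_{\{x_e>0\}}\frac{x_e\,(a-b)(\overline y)}{\psi(r)}\,d\lambda+o(t).$$
Put $\phi(\theta):=\theta^{n+1}G(\theta)$. By \eqref{eq-lambda}, $d\lambda/\psi(r)=\phi(h)\,d\lambda^\circ$. The map $y\mapsto\overline y$ sends the part $\{x_e>0\}$ of $\bd K^\circ$ bijectively onto the relative interior of $D$. It takes the measure $x_e\,d\lambda^\circ=u_e\,d\Ha(y)$ to Lebesgue measure. Hence
$$\int_D(a-b)\,\phi\big((|\overline y|^2+a^2)^{-1/2}\big)\,d\overline y\geq0.$$
Replacing $e$ by $-e$ interchanges $a$ and $b$. Adding the two inequalities, we get
$$\int_D(a-b)\Big[\phi\big((|\overline y|^2+a^2)^{-1/2}\big)-\phi\big((|\overline y|^2+b^2)^{-1/2}\big)\Big]d\overline y\geq0.$$
In the relative interior of $D$ we have $a+b>0$, so $a^2-b^2$ has the sign of $a-b$. Since $\phi$ is strictly increasing, the integrand is negative wherever $a\neq b$. Thus $a=b$, and both $K^\circ$ and $K$ are symmetric with respect to $e^\perp$.

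The function $e\mapsto\mu(K\cap\{x_e>0\})-\mu(K\cap\{x_e<0\})$ is continuous and odd, so it vanishes somewhere on every great circle. Hence every $2$-dimensional subspace contains the unit normal of a hyperplane of symmetry of $K$. Lemma \ref{lem-group} in the Appendix finishes the proof.
\end{proof}

\section{Solutions of revolution and proof of Theorem \ref{thm-main}}
In this section $K$ is a body of revolution that solves \eqref{eq-Phi}, with $\Phi$ continuous and positive. We denote by $f=h^{-n-1}\Phi(h,r)$ the density of $S_K$. Condition \eqref{eq-C} plays no role here.

In a plane containing the axis, choose coordinates so that the axis is the second coordinate axis. Put $v=(\sin\varphi,\cos\varphi)$ for $\varphi\in[0,\pi]$. We regard $x=(x_1,x_2)$, $y=(y_1,y_2)=v/h$, $h$, $r$, $f$ and $\Phi=\Phi(h,r)$ as continuous functions of $\varphi$. Then $x=hv+h'v'$ and $x_1y_1+x_2y_2=1$. Both $x_1$ and $y_1$ are positive on $(0,\pi)$ and vanish at the endpoints, as does $h'$ at the endpoints.

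The arc length $s$ of the meridian satisfies $x_1^{n-2}ds=f\sin^{n-2}\varphi\,d\varphi$. Hence $s$ and $x$ are $C^1$ on $(0,\pi)$, with $s'>0$ and $x'=s'v'$. Setting $\sigma:=hs'$ and $\sigma^\circ:=h^{-2}$, we obtain
\begin{equation}\label{eq-ode}
x'=\sigma\,(y_2,-y_1),\qquad y'=\sigma^\circ(x_2,-x_1),\qquad x_1^{n-2}\sigma=\Phi\,y_1^{n-2}\sigma^\circ,
\end{equation}
and also
\begin{equation}\label{eq-hr}
h'=h\,(x_1y_2-x_2y_1),\qquad rr'=s'h',\qquad r^2=h^2+h'^2.
\end{equation}
In particular, $x_2$ and $y_2$ are strictly decreasing, and $r'$ has the same sign as $h'$.

We call $\Phi$ \emph{increasing} if $\Phi(h,r)<\Phi(\tilde h,\tilde r)$ whenever $m\leq h<\tilde h\leq M$ and $m\leq r<\tilde r\leq M$.

\begin{proposition}\label{prop-mono}
If $\Phi$ is increasing, then $h$ and $r$ are monotone on $[0,\pi]$, in the same sense.
\end{proposition}
\begin{proof}
It suffices to show that every component $(\varphi_1,\varphi_2)$ of $\{h'\neq0\}$ contains $\pi/2$, since then there is at most one component. Suppose that some component does not. After reflecting $K$, we may assume $\varphi_2\leq\pi/2$. Let $\epsilon=\pm1$ be the sign of $h'$ on this component. Then $\epsilon\Phi$ is strictly increasing on $[\varphi_1,\varphi_2]$. Since $x_2(\varphi_2)=h\cos\varphi_2\geq0$, all of $x_1,x_2,y_1,y_2$ are positive on $(\varphi_1,\varphi_2)$.

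By \eqref{eq-ode},
$$(x_1^{n-1}x_2)'=x_1^{n-2}\sigma\big((n-1)x_2y_2-x_1y_1\big)=\Phi\cdot(y_1^{n-1}y_2)'.$$
Hence the function
$$\Theta:=x_1^{n-1}x_2-\Phi\,y_1^{n-1}y_2$$
satisfies $d\Theta=-y_1^{n-1}y_2\,d\Phi$ in the Stieltjes sense. Consequently
\begin{equation}\label{eq-Theta}
\epsilon\,\Theta(\varphi_1)>\epsilon\,\Theta(\varphi_2).
\end{equation}

Now let $W:=\log\dfrac{x_1y_2}{x_2y_1}$. By \eqref{eq-hr}, $\epsilon W>0$ on $(\varphi_1,\varphi_2)$, and $W=0$ at any endpoint that lies in $(0,\pi/2)$. By \eqref{eq-ode},
$$W'=\frac\sigma{x_1x_2}-\frac{\sigma^\circ}{y_1y_2}=-\frac{\sigma^\circ\,\Theta}{x_1^{n-1}x_2\,y_1y_2}.$$
If $\varphi_1>0$, then $\epsilon W'(\varphi_1)\geq0$, so $\epsilon\Theta(\varphi_1)\leq0$. If $\varphi_1=0$, then $\Theta(\varphi_1)=0$. Likewise, $\epsilon\Theta(\varphi_2)\geq0$ if $\varphi_2<\pi/2$. If $\varphi_2=\pi/2$, then $x_2=y_2=0$ there, so $\Theta(\varphi_2)=0$. In all cases this contradicts \eqref{eq-Theta}.
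\end{proof}

For $\tau\in[0,1]$ define
$$\ell_\tau:=\tau x_2+(1-\tau)y_2,\qquad J_\tau:=\frac f{G_\tau(h)\,\psi_\tau(r)}.$$
The function $\ell_\tau$ is strictly decreasing, positive at $0$ and negative at $\pi$. Its unique zero $\varphi_\tau$ depends continuously on $\tau$.

\begin{lemma}\label{lem-balance}
If $\big(J_\tau-J_\tau(\varphi_\tau)\big)\ell_\tau$ does not change sign on $(0,\pi)$, then $J_\tau$ is constant.
\end{lemma}
\begin{proof}
Consider the functions
$$X:=\frac{x_1^{n-1}}{(1-\tau+\tau|x|^2)^{(n-1)/2}},\qquad Y:=\frac{y_1^{n-1}}{(\tau+(1-\tau)|y|^2)^{(n-1)/2}}.$$
Both vanish at $0$ and at $\pi$. From \eqref{eq-ode} and $x_1y_1+x_2y_2=1$ we find
$$X'=\frac{(n-1)\,x_1^{n-2}\sigma\,\ell_\tau}{(1-\tau+\tau|x|^2)^{(n+1)/2}},\qquad Y'=\frac{(n-1)\,y_1^{n-2}\sigma^\circ\ell_\tau}{(\tau+(1-\tau)|y|^2)^{(n+1)/2}}.$$
Thus $X'=J_\tau Y'$, and therefore
$$\int_0^\pi\big(J_\tau-J_\tau(\varphi_\tau)\big)Y'\,d\varphi=0.$$
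Since $Y'$ has the sign of $\ell_\tau$, the integrand does not change sign, so it vanishes identically.
\end{proof}

\begin{proposition}\label{prop-criteria}
Let $K$ be a body of revolution that solves \eqref{eq-main}, and let $\Phi(h,r)=h^{n+1}G(h)\psi(r)$ be increasing. Then statements (a) and (b) of Theorem \ref{thm-main} hold.
\end{proposition}
\begin{proof}
By Proposition \ref{prop-mono}, $\rho_K$ is a monotone function of the angle with the axis. Let $e$ be a unit vector along the axis. The number $\langle b(K),e\rangle$ is a positive multiple of $\int_{\Sn}u_e\,\rho_K(u)^{n+1}d\Ha(u)$, and this integral vanishes only if $\rho_K$ is constant. This proves (a).

Under the assumption of (b), the two positive factors of
$$J_\tau=(G/G_\tau)(h)\cdot(\psi/\psi_\tau)(r)$$
are monotone in $\varphi$, in the same sense. By Lemma \ref{lem-balance} their product is constant, so each of them is constant. Both $h$ and $r$ run through all of $[m,M]$, which gives the first assertion of (b). If one of the two functions is strictly monotone, it follows that $m=M$. If $\tau=0$, then $f$ is constant, and $K$ is a ball by Minkowski's uniqueness theorem.
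\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-axial}, $K$ is a body of revolution. Since $G\in{\cal A}(n)$ and $\psi$ is non-decreasing on $[m,M]$, the function $\Phi$ is increasing. The remaining assertions follow from Propositions \ref{prop-mono} and \ref{prop-criteria}.
\end{proof}

\section{Uniqueness in the Gaussian and the dual problems}
\begin{proof}[Proof of Theorem \ref{thm-gauss} (i), (ii)]
Here $G(\theta)=c\,\theta^{p-1}$ and $\psi(r)=e^{r^2/2}$, so $\psi^{1/(n+1)}$ is convex and increasing. If $p>-n$, then $G\in{\cal A}(n)$ and Theorem \ref{thm-main} gives (i). If $p=-n$, then by Lemma \ref{lem-dual} the body $K^\circ$ solves \eqref{eq-Phi} with $\Phi=c^{-1}e^{-1/(2h^2)}$. Theorem \ref{thm-main}, with constant $\psi$, then applies to $K^\circ$ and again gives (i).

For every $p\geq-n$, the function $c\,h^{n+p}e^{r^2/2}$ is increasing, so Proposition \ref{prop-criteria} applies to $K$. If $p\geq1$, criterion (b) with $\tau=0$ gives $m=M$. If $p<1$, put $k=n+p\geq0$ and $\tau=1/(k+1)$. Then
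$$\theta\Big(\log\frac G{G_\tau}\Big)'(\theta)=\frac{k\,(\theta^2-(1-p))}{k+\theta^2},\qquad r\Big(\log\frac\psi{\psi_\tau}\Big)'(r)=\frac{r^2\,(r^2-(1-p))}{k+r^2}.$$
If $M\leq\sqrt{1-p}$ or $m\geq\sqrt{1-p}$, the two quotients are monotone in the same sense on $[m,M]$, and the second is strictly monotone. By (b), $K$ is a ball centered at $o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual} (i), (ii)]
Here $\Phi=h^{n+p}r^{n-q}$. By Theorem \ref{thm-main} and Lemma \ref{lem-power}, $K$ is a body of revolution if $(M/m)^2\leq1+\frac{n+1}{1+q}$. By Lemma \ref{lem-dual}, $K^\circ$ solves \eqref{eq-dual} with $(-q,-p)$ in place of $(p,q)$, and it has the same ratio $M/m$. So the bound $(M/m)^2\leq1+\frac{n+1}{1-p}$ suffices as well. Both right-hand sides exceed $2$, and (i) follows.

For (ii), let $K$ be a solution of revolution and put
$$\alpha:=\frac{n+p}{n+1},\qquad\beta:=\frac{n-q}{n+1}.$$
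Then $0<\beta<1$, and the condition $q-p\geq n-1$ means that $\alpha+\beta\leq1$. By Proposition \ref{prop-mono}, after a reflection we may assume that $h$ and $r$ are non-increasing in $\varphi$. Define
$$\Lambda_\tau:=\int_0^1\frac{\tau\,(h^{1-s}r^s)^2}{1-\tau+\tau\,(h^{1-s}r^s)^2}\,ds.$$
Direct integration gives
$$\Lambda_\tau\log\frac rh=\frac12\log\frac{1-\tau+\tau r^2}{1-\tau+\tau h^2},$$
and hence
\begin{equation}\label{eq-J}
-\frac{\log J_\tau}{n+1}=(\Lambda_\tau-\beta)\log\frac rh+(1-\alpha-\beta)\log h.
\end{equation}
Since $\Lambda_0\equiv0$ and $\Lambda_1\equiv1$, there is $\tau\in(0,1)$ with $\Lambda_\tau(\varphi_\tau)=\beta$. Fix this $\tau$.

The quantity $\Lambda_\tau$ is strictly increasing in $h$ and in $r$, so it is non-increasing in $\varphi$. Also $r\geq h$. Therefore each of the two terms on the right of \eqref{eq-J} is at least its value at $\varphi_\tau$ when $\varphi<\varphi_\tau$, and at most that value when $\varphi>\varphi_\tau$. By Lemma \ref{lem-balance} their sum is constant, so each term is constant. In particular,
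$$(\Lambda_\tau-\beta)\log\frac rh\equiv0.$$
On an interval where $h'\neq0$, we would have $r>h$, while $\Lambda_\tau$ would be strictly decreasing. This is impossible, so $h$ is constant. Equation \eqref{eq-dual} then gives $h^{q-p}=1$, that is, $h=1$.
\end{proof}

\section{Non-spherical solutions}
We use the theorem of Crandall and Rabinowitz \cite{CR} in the following form. Let ${\cal X},{\cal Y}$ be Banach spaces. Let ${\cal F}(t,w)\in{\cal Y}$ be smooth near $(t_0,0)\in\R\times{\cal X}$, with ${\cal F}(t,0)=0$ for all $t$. Assume that the kernel of $D_w{\cal F}(t_0,0)$ is spanned by $w_0\neq0$, and that its range is closed, has codimension one, and does not contain $D_tD_w{\cal F}(t_0,0)w_0$. Then ${\cal F}$ has a continuous curve of zeros of the form $(t(\varepsilon),\varepsilon w_0+o(\varepsilon))$, with $t(0)=t_0$.

\begin{lemma}\label{lem-bif}
Let $\Xi(t,h,r)$ be smooth and positive, with $\Xi(t,1,1)=1$, and put
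$$\kappa(t):=(\partial_h+\partial_r)\Xi(t,1,1).$$
Suppose that $\kappa(t_0)=0\neq\kappa'(t_0)$. Then, for small $\varepsilon$, there are a continuous function $t(\varepsilon)$ with $t(0)=t_0$ and smooth bodies of revolution $K_\varepsilon$ such that $h_{K_\varepsilon}(v)=1+\varepsilon v_n+o(\varepsilon)$ and
$$dS_{K_\varepsilon}=\Xi\big(t(\varepsilon),h_{K_\varepsilon},|\nabla h_{K_\varepsilon}|\big)\,d\Ha.$$
\end{lemma}
\begin{proof}
Let ${\cal X}\subseteq C^{2,1/2}(\Sn)$ and ${\cal Y}\subseteq C^{0,1/2}(\Sn)$ be the subspaces of functions that depend only on $v_n$. For $h=1+w$, extended homogeneously of degree one, put
$${\cal F}(t,w):=\det(h_{ij}+\delta_{ij}h)-\Xi(t,h,|\nabla h|).$$
Then $D_w{\cal F}(t,0)=\Delta+n-1-\kappa(t)$, where $\Delta$ is the spherical Laplacian. At $t=t_0$ the kernel is spanned by $v_n$, and the range is the $L^2$-orthogonal complement of $v_n$ in ${\cal Y}$. This range does not contain $D_tD_w{\cal F}(t_0,0)v_n=-\kappa'(t_0)v_n$, so the theorem above applies. For small $\varepsilon$ the matrix $(h_{ij}+\delta_{ij}h)$ is positive definite. Hence $h$ is a support function, and it is smooth by elliptic regularity.
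\end{proof}

For small $\varepsilon\neq0$, the body $K_\varepsilon$ is not a ball centered at $o$. To exclude other balls, note that on a ball of radius $R$ with center $z$, where $0<|z|<R$, the density $f$ is constant, $h$ fills a non-degenerate interval, and
\begin{equation}\label{eq-ball}
r^2=2Rh-(R^2-|z|^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-gauss} (iii)]
Apply Lemma \ref{lem-bif} with $\Xi=h^{p-1}e^{t^2(r^2-1)/2}$. Here $\kappa(t)=p-1+t^2$ and $t_0=\sqrt{1-p}$. With $t=t(\varepsilon)$, the body $tK_\varepsilon$ solves \eqref{eq-gauss} for $c=t^{n-p}e^{-t^2/2}$. It tends to $\sqrt{1-p}\,B_2^n$ as $\varepsilon\to0$. If it were a ball for some small $\varepsilon\neq0$, then by \eqref{eq-ball} the function $h^{p-1}e^{Rh}$ would be constant on an interval, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dual} (iii)]
Apply Lemma \ref{lem-bif} with $\Xi=h^{p-1}r^{n-t}$. Here $\kappa(t)=p-1+n-t$ and $t_0=p+n-1\in(-1,n)$. For small $\varepsilon>0$, the body $K_\varepsilon$ solves \eqref{eq-dual} with $q=t(\varepsilon)$, and it satisfies $M<\sqrt2\,m$. It is not a ball, because $h^{p-1}(2Rh-R^2+|z|^2)^{(n-q)/2}$ is not constant on any interval when $p\neq1$ and $|z|<R$. By part (ii), $t(\varepsilon)<t_0$. Since $t(\varepsilon)$ is continuous and tends to $t_0$, it takes every value in some interval $(t_0-\delta,t_0)$.
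\end{proof}

\appendix
\section{Appendix}
The following fact can be deduced from the structure of closed reflection groups (see Eaton and Perlman \cite{EP}). We give a direct proof.

\begin{lemma}\label{lem-group}
Let $K$ be a convex body, and let $Z$ be the set of $e\in\Sn$ such that the reflection $R_e$ in $e^\perp$ preserves $K$. If $Z$ meets every $2$-dimensional subspace, then $K$ is a body of revolution.
\end{lemma}
\begin{proof}
The set $Z$ is closed, and it is invariant under every orthogonal map that preserves $K$. Call a subspace $E$ \emph{full} if $\Sn\cap E\subseteq Z$. In that case $K$ is invariant under the group $O(E)$ of orthogonal maps that fix $E^\perp$ pointwise. So we need a full subspace of dimension at least $n-1$. For $n=2$ this is the hypothesis; let $n\geq3$.

A finite set misses some $2$-dimensional subspace, so $Z$ is infinite. Choose $e_j\to e$ in $Z$ with $e_j\neq\pm e$. The map $R_{e_j}R_e$ is a rotation of the plane $P_j=\textnormal{span}\{e,e_j\}$ through a non-zero angle that tends to $0$. Pass to a subsequence with $P_j\to P$. Suitable powers of these maps converge to any given rotation of $P$. Since $e\in Z\cap P$, the plane $P$ is full.

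Let $E$ be a full subspace of maximal dimension; thus $\dim E\geq2$. Suppose that there is $e\in Z\setminus(E\cup E^\perp)$, and let $\widehat E=E+\R e$. Then $R_eE$ is a full hyperplane of $\widehat E$ different from $E$. Let $\xi\in\widehat E$ be a unit normal of $E$. On the connected symmetric set $\Sn\cap R_eE$, the function $\langle\cdot,\xi\rangle$ takes all values in some interval $[-\delta,\delta]$ with $\delta>0$. Applying $O(E)$, we see that $Z$ contains the band
$$\{v\in\Sn\cap\widehat E:|\langle v,\xi\rangle|\leq\delta\}.$$
Hence every great circle of $\widehat E$ has an arc in $Z$. The reflections $R_v$ with $v$ in such an arc generate all rotations of the plane of the circle, so the whole circle lies in $Z$. Thus $\widehat E$ is full, which contradicts the maximality of $E$.

Therefore $Z\subseteq E\cup E^\perp$. If $\dim E\leq n-2$, then both $E$ and $E^\perp$ have codimension at least $2$, and a generic $2$-dimensional subspace misses $Z$. So $\dim E\geq n-1$.
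\end{proof}

\begin{thebibliography}{99}
\bibitem{Bo} C. Borell, Convex set functions in $d$-space, Period. Math. Hungar. 6 (1975), 111--136.
\bibitem{BCLS} K. J. B\"or\"oczky, S. Chen, W. Liu, C. Saroglou, Uniqueness in the near isotropic $L_p$ dual Minkowski problem, arXiv:2505.01066.
\bibitem{BL} H. J. Brascamp, E. H. Lieb, On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, J. Funct. Anal. 22 (1976), 366--389.
\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, Asymptotic behavior of flows by powers of the Gaussian curvature, Acta Math. 219 (2017), 1--16.
\bibitem{Ca1} L. A. Caffarelli, A localization property of viscosity solutions to the Monge--Amp\`ere equation and their strict convexity, Ann. of Math. 131 (1990), 129--134.
\bibitem{Ca2} L. A. Caffarelli, Some regularity properties of solutions of Monge Amp\`ere equation, Comm. Pure Appl. Math. 44 (1991), 965--969.
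\bibitem{CG} S. Campi, P. Gronchi, On volume product inequalities for convex sets, Proc. Amer. Math. Soc. 134 (2006), 2393--2402.
\bibitem{CW} K.-S. Chou, X.-J. Wang, The $L_p$-Minkowski problem and the Minkowski problem in centroaffine geometry, Adv. Math. 205 (2006), 33--83.
\bibitem{CFPP} D. Cordero-Erausquin, M. Fradelizi, G. Paouris, P. Pivovarov, Volume of the polar of random sets and shadow systems, Math. Ann. 362 (2015), 1305--1325.
\bibitem{CR} M. G. Crandall, P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.
\bibitem{EP} M. L. Eaton, M. Perlman, Generating $O(n)$ with reflections, Pacific J. Math. 73 (1977), 73--80.
\bibitem{Fi} W. J. Firey, Shapes of worn stones, Mathematika 21 (1974), 1--11.
\bibitem{Hu} J. Hu, Uniqueness of solutions to the isotropic $L_p$ Gaussian Minkowski problem, arXiv:2412.12851.
\bibitem{HI} Y. Hu, M. N. Ivaki, On the uniqueness of solutions to the isotropic $L_p$ dual Minkowski problem, arXiv:2309.15598.
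\bibitem{Iv} M. N. Ivaki, Uniqueness of solutions to a class of non-homogeneous curvature problems, arXiv:2307.06252.
\bibitem{IM} M. N. Ivaki, E. Milman, Uniqueness of solutions to a class of isotropic curvature problems, Adv. Math. 435 (2023); arXiv:2304.12839.
\bibitem{LW1} H. Li, Y. Wan, Classification of solutions for the planar isotropic $L_p$ dual Minkowski problem, arXiv:2209.14630.
\bibitem{LW2} H. Li, Y. Wan, Uniqueness of solutions to some classes of anisotropic and isotropic curvature problems, arXiv:2309.14194.
\bibitem{Li} W. Liu, On the planar $L_p$-Gaussian-Minkowski problem for $0\leq p<1$, arXiv:2405.13725.
\bibitem{MR} M. Meyer, S. Reisner, Shadow systems and volumes of polar convex bodies, Mathematika 53 (2006), 129--148.
\bibitem{Sa} C. Saroglou, On a non-homogeneous version of a problem of Firey, Math. Ann. 382 (2022); arXiv:2006.04698.
\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
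\bibitem{Ta} G. Tao, The exact number of nonconstant positive solutions to the planar isotropic $L_p$ dual Minkowski problem, arXiv:2609.39636.
\end{thebibliography}
\end{document}
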